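\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lieg}{\mathfrak g}
\newcommand{\Liel}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Omin}{\mathcal O_{\min}}
\newcommand{\Ominbar}{\overline{\mathcal O}_{\min}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\KK}{\mathrm{KK}}

\title{Poisson Brackets and Minimal Nilpotent Orbits\\ of type $G_2$, $F_4$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
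We give a short proof of Jia's theorem that, in types $G_2$, $F_4$, and $E_8$, the minimal nilpotent orbit closure is never the affinization of the cotangent bundle of a smooth quasi-affine variety. A cotangent bundle would make the Zariski cotangent space at the vertex a graded simple Lie algebra with lowest degree $-1$. No such Lie algebra has dimension $14$, $52$, or $248$.
\end{abstract}

\section{Introduction.}

We work over $\C$, and varieties are irreducible. For a simple Lie algebra $\Lieg$, let $\Omin\subset\Lieg$ be the adjoint orbit of a highest root vector. This is the \emph{minimal nilpotent orbit}. Its closure is the cone
\[
    \Ominbar=\Omin\sqcup\{0\}.
\]
For a variety $Z$, write $Z^\aff=\Spec\Gamma(Z,\OO_Z)$. A \emph{cotangent model} of $\Ominbar$ is a smooth quasi-affine variety $X$ together with an isomorphism of varieties
\[
    (T^*X)^\aff\cong\Ominbar.
\]
The isomorphism is not required to respect any group action, grading, or Poisson bracket.

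Cotangent models exist in most types. Jia \cite{JiaSLU} found one in type $D_4$. Fu and Liu \cite[Theorem~1.4]{FuLiu} constructed one in every type other than $A_1$, $A_2$, $G_2$, $F_4$, and $E_8$, starting from a grading $\Lieg=\Lieg_{-1}\oplus\Lieg_0\oplus\Lieg_1$. Jia \cite{JiaMin} then ruled out these five types. The main theorem of that paper is the following.

\begin{theorem}[{\cite[Theorem~1.1]{JiaMin}}]\label{main}
    If $\Lieg$ has type $G_2$, $F_4$, or $E_8$, then $\Ominbar$ has no cotangent model.
\end{theorem}

The proof in \cite{JiaMin} linearizes fiber dilation at the vertex. It describes the resulting linear action by Demazure's theorem on automorphisms of flag varieties \cite{Demazure}, bounds the fixed subspace by enumerating roots in each type, and compares the bound with $\frac12\dim\Omin$. The sequel \cite[Theorem~5.1]{JiaModels} treats all nonzero nilpotent orbits in these types, again by Demazure's theorem and the same enumeration.

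We prove Theorem~\ref{main} using the Poisson bracket of $T^*X$ instead. Let $\m$ be the ideal of the vertex. We show, uniformly in $\Lieg$, that a cotangent model makes $\m/\m^2$ a simple Lie algebra with a grading of the kind from which Fu and Liu start. The proof needs no automorphism groups, root enumeration, orbit dimensions, or codimension estimates. Its only type-dependent inputs are the dimensions of the simple Lie algebras and the three highest roots. We do not revisit types $A_1$ and $A_2$ or the non-minimal orbits.

Several ideas come from earlier work. The study of the fiber grading on $\m/\m^2$ and of its weight-zero part is from \cite[Section~5]{JiaMin}. The Lie algebra $\m/\m^2$ is the usual linearization of a Poisson structure at a zero \cite{Weinstein}. Lemma~\ref{derivations} is a special case of a theorem of Seidenberg \cite{Seidenberg}. The comparison of top exterior powers in Lemma~\ref{linearpart} adapts an argument of Namikawa \cite[Lemma~2.1]{NamEquiv}. Proposition~\ref{simple} is an elementary relative of theorems of Beauville \cite{Beauville} and Namikawa \cite{NamChar}, which recover a semisimple Lie algebra from a symplectic singularity. None of these results is assumed below.

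\section{The cone and its derivations.}\label{cone}

Let $\Lieg$ be any simple Lie algebra. Put $Y=\Ominbar$ and $A=\C[Y]$, and let $\m\subset A$ be the ideal of $0$. We use two standard facts about the orbit \cite[Chapters~1 and~4]{CM}.
\begin{enumerate}
    \item[(a)] $Y$ is an irreducible closed cone, $Y\ne\Lieg$, and $Y\setminus\{0\}=\Omin$ is smooth of even dimension $2n>0$.
    \item[(b)] $\Omin$ carries the Kirillov--Kostant bivector field $\pi_{\KK}$. It is nondegenerate, and $\pi_{\KK}(df,dg)$ is a linear function whenever $f$ and $g$ are.
\end{enumerate}
The span of $Y$ is a nonzero ideal of $\Lieg$, hence all of $\Lieg$. So $A$, graded by polynomial degree, is a domain generated by its degree-one part $\Lieg^*$. In particular,
\begin{equation}\label{basic}
    A^\times=\C^\times,\qquad \bigcap_{q\ge1}\m^q=0,\qquad \m=\Lieg^*\oplus\m^2.
\end{equation}
Thus $T_0Y=\Lieg$, and by (a) the singular locus of $Y$ is exactly $\{0\}$.

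\begin{lemma}\label{derivations}
    Every derivation $D$ of $A$ satisfies $D(A)\subset\m$.
\end{lemma}
\begin{proof}
    Lift $D$ to a polynomial vector field on $\Lieg$, and let $v\in\Lieg$ be its value at $0$. This field preserves the ideal of $Y$. The ideal is homogeneous, so the constant part $\partial_v$ preserves it too. By Taylor's formula, $Y$ is stable under translation by $\C v$. Hence $v$, like $0$, is a singular point of $Y$. So $v=0$.
\end{proof}

\section{The Lie algebra at the vertex.}\label{vertex}

From now on, suppose that $Y$ has a cotangent model $X$, and identify $A$ with $\Gamma(T^*X,\OO)$. Since $T^*X$ is affine over $X$, it is quasi-affine, so the canonical map $T^*X\to\Spec A=Y$ is an open immersion \cite[Tag~01P9]{Stacks}. Being smooth, $T^*X$ is a dense open subset of $\Omin$.

The canonical symplectic form of $T^*X$ gives a Poisson bracket $\{\ ,\ \}$ on $A$. Lemma~\ref{derivations} gives $\{A,A\}\subset\m$, and the Leibniz rule then gives $\{A,\m^2\}\subset\m^2$. Therefore
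\[
    \Liel=\m/\m^2
\]
is a Lie algebra of dimension $\dim\Lieg$. Note that its bracket comes from $T^*X$, not from $\Lieg$.

A skew biderivation of $A$ defines a regular bivector field on all of $\Omin$. Let $\pi$ be the field defined by $\{\ ,\ \}$. For homogeneous $a,b\in A$, let $\{a,b\}_d$ be the component of $\{a,b\}$ of degree $\deg a+\deg b+d$. Each $\{\ ,\ \}_d$ extends bilinearly to a skew biderivation of $A$. Its bivector field $\pi_d$ has degree $d$, meaning that pullback by $y\mapsto sy$ multiplies it by $s^d$. A biderivation is determined by its values on $\Lieg^*\times\Lieg^*$, and $\{\Lieg^*,\Lieg^*\}\subset\m$. So we have a finite sum
\[
    \pi=\pi_{-1}+\pi_0+\pi_1+\cdots.
\]
If we identify $\Liel$ with $\Lieg^*\subset A$ by \eqref{basic}, its Lie bracket is $[f,g]=\pi_{-1}(df,dg)$.

\begin{lemma}\label{linearpart}
    The bivector field $\pi_{-1}$ is nondegenerate at every point of $\Omin$.
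\end{lemma}
\begin{proof}
    By (b), the top exterior power $\pi_{\KK}^n$ vanishes nowhere and has degree $-n$. Write
    \[
        \pi^n=u\,\pi_{\KK}^n
    \]
    with $u$ regular on $\Omin$. Since $\pi$ is nondegenerate on $T^*X$, the restriction of $u$ to $T^*X$ is a unit of $\Gamma(T^*X,\OO)=A$. By \eqref{basic} and density, $u$ is a nonzero constant. Taking the parts of degree $-n$ on both sides gives $\pi_{-1}^n=u\,\pi_{\KK}^n$, which vanishes nowhere.
\end{proof}

\begin{proposition}\label{simple}
    The Lie algebra $\Liel$ is simple.
\end{proposition}
\begin{proof}
    Regard $\Liel$ as the space of linear functions on $Y$. For $f\in\Liel$, let $D_f$ be the vector field $\pi_{-1}(df,\,\cdot\,)$, so that $D_fg=[f,g]$ for $g\in\Liel$. By Lemma~\ref{linearpart}, the fields $D_f$ span every tangent space of $\Omin$.

    Let $I\subset\Liel$ be a nonzero ideal. We claim that its elements have no common zero on $\Omin$. Given $y\in\Omin$, choose a nonzero $g\in I$ whose order of vanishing $k$ at $y$ is smallest. If $k>0$, the leading term of $g$ at $y$ has nonzero derivative in some direction $D_f(y)$. Then $[f,g]=D_fg\in I$ has order $k-1$, contrary to the choice of $g$. So $g(y)\ne0$, as claimed.

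    The evaluation map $Y\to I^*$ therefore has fiber $\{0\}$ over $0$. By the theorem on fiber dimensions, its image has dimension $\dim Y$. In characteristic zero, this means that the differentials $dg$, $g\in I$, span the cotangent space at a general point of $\Omin$. If $f\in\Liel$ satisfies $[f,I]=0$, it follows that $D_f=0$. Then $df=0$ by Lemma~\ref{linearpart}, so $f$ is constant on $Y$, and $f=0$.

    Thus every nonzero ideal of $\Liel$ has zero centralizer. In particular, $\Liel$ has no nonzero abelian ideal, so it is semisimple. Distinct simple factors would commute, so there is only one.
\end{proof}

\section{The fiber grading.}\label{fiber}

Call a Lie algebra grading $\Liel=\bigoplus_{j\in\Z}\Liel_j$ \emph{short} if $\Liel_{-1}\ne0$ and $\Liel_j=0$ for all $j<-1$.

\begin{lemma}\label{short}
    The Lie algebra $\Liel$ has a short grading.
\end{lemma}
\begin{proof}
    Let $A_k\subset A$ be the space of functions of \emph{weight} $k$, that is, homogeneous of degree $k$ on the fibers of $T^*X\to X$. Then $A_k=0$ for $k<0$, and
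    \[
        A=\bigoplus_{k\ge0}A_k,\qquad A_0=\Gamma(X,\OO_X),\qquad \{A_j,A_k\}\subset A_{j+k-1}.
    \]
    Apply Lemma~\ref{derivations} to the derivation which acts on $A_k$ by $k$. We get $A_k\subset\m$ for $k>0$, so
    \[
        \m=\m_0\oplus A_1\oplus A_2\oplus\cdots,\qquad \m_0=\m\cap A_0.
    \]
    Hence $\m/\m^2$ is graded by weight. Let $\Liel_j$ be its part of weight $j+1$. Then $[\Liel_i,\Liel_j]\subset\Liel_{i+j}$, we have $\Liel_j=0$ for $j<-1$, and $\Liel_{-1}=\m_0/\m_0^2$.

    If $\Liel_{-1}=0$, then $\m_0=\m_0^q\subset\m^q$ for all $q\ge1$. By \eqref{basic}, $\m_0=0$, so $\Gamma(X,\OO_X)=\C$. This is impossible, because $X$ is quasi-affine of dimension $n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
    Let $\Lieg$ have type $G_2$, $F_4$, or $E_8$, and suppose that a cotangent model exists. By Proposition~\ref{simple} and Lemma~\ref{short}, $\Liel$ is a simple Lie algebra of dimension $14$, $52$, or $248$ with a short grading. A classical simple Lie algebra has dimension of the form $k^2-1$ or $k(k-1)/2$, and none of these three numbers has either form. Types $E_6$ and $E_7$ have dimensions $78$ and $133$. So $\Liel$ also has type $G_2$, $F_4$, or $E_8$.

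    The derivation of $\Liel$ which acts on $\Liel_j$ by $j$ equals $\ad h$ for a semisimple element $h\in\Liel$. Choose a Cartan subalgebra containing $h$, and simple roots $\alpha_i$ for which the integers $\alpha_i(h)$ are nonnegative. Let $\theta=\sum_im_i\alpha_i$ be the highest root. The smallest eigenvalue of $\ad h$ is $-\theta(h)$. Since the grading is short,
    \[
        1=\theta(h)=\sum_im_i\,\alpha_i(h).
    \]
    This forces $m_i=1$ for some $i$. But by \cite[Planches~VII--IX]{Bourbaki}, the coefficients $m_i$ in types $G_2$, $F_4$, and $E_8$ are
    \[
        (3,2),\qquad(2,3,4,2),\qquad(2,3,4,6,5,4,3,2),
    \]
    and none of them is $1$.
\end{proof}

\end{document}
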